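\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pro}{Pro}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Kinf}{K^{\mathrm{inf}}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\onpi}{\;\mathrm{on}\;(\pi)}
\newcommand{\prolim}[1]{\underset{#1}{\text{``}\lim\text{''}}\,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
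\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\title{\textit{K}-theory of singular non-archimedean rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the difference between continuous and analytic $K$-theory for all affinoid algebras in characteristic zero. The two theories agree precisely for regular algebras, and continuous $K$-theory is pro-homotopy invariant in degrees at most $n$ precisely for $K_n$-regular ones.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An affinoid algebra $A$ has two natural $K$-theory pro-spectra. One is Morrow's continuous $K$-theory $K^{\cont}(A)$. The other is the analytic $K$-theory $K^{\an}(A)$ of Kerz, Saito, and Tamme \cite{KSTI,KSTII}, in which the analytic affine line is contractible. By \cite{KSTI} they agree if $A$ has a regular model, and Dahlhausen and Zhou \cite{DZ} recently extended this to all smooth affinoid algebras. For singular $A$, the formal properties of $K^{\an}(A)$ are established in \cite{KSTII}, but its relation to $K^{\cont}(A)$ is left open.

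We determine this relation for every affinoid algebra over a non-archimedean field of characteristic zero, such as $\Q_p$ or $\mathbb{C}_p$. We show that $K^{\an}(A)$ is the continuous $K$-theory of a hyperresolution of $A$, and that the fibre of $K^{\cont}(A)\to K^{\an}(A)$ is, up to a shift, the failure of descent for continuous cyclic homology (Theorem~\ref{thm:comparison}). From this we deduce a GAGA principle for homotopy invariance (Theorem~\ref{thm:gaga}): the maps
\[
K_i^{\cont}(A)\to \prolim{t\mapsto\pi t}K_i^{\cont}(A\langle t\rangle),\qquad i\le n,
\]
are isomorphisms if and only if the abstract ring $A$ is $K_n$-regular. Both conditions are equivalent to a vanishing condition on the Du Bois complexes of $A$. As a consequence, the comparison theorem of \cite{KSTI,DZ} has a converse. If $K^{\cont}(A)\to K^{\an}(A)$ is a weak equivalence, then $A$ is regular. In fact, pro-homotopy invariance in degrees $\le\dim(A)+1$ already implies regularity, which is the rigid analytic form of Vorst's conjecture (Theorem~\ref{thm:vorst}). Over a $p$-adic field the obstruction to homotopy invariance is, in each degree, a space of entire functions with values in an explicit finite $A$-module (Corollary~\ref{cor:entire}).

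For schemes over $\Q$, the corresponding results are due to Haesemeyer \cite{Hae} and to Corti\~nas, Haesemeyer, Schlichting, Walker, and Weibel \cite{CHSW,CHW,CHWW}; see \cite{Shen} for the link with Du Bois singularities. We follow their strategy of comparing $K$-theory with cyclic homology. Their rational methods do not suffice here, because the analytic theories are defined through a ring of definition $A_0$. In mixed characteristic the fibre of $K^{\cont}(A)\to K^{\an}(A)$ is a tower of $p$-power torsion spectra, and we cannot resolve the singularities of $A_0$. The key step is an integral substitute for Goodwillie's theorem: after rescaling the variables, the Nil-terms of the fibre of the trace $K\to HC^-$ form a truncating invariant (Theorem~\ref{thm:truncating}). This is in the spirit of Beilinson's isogeny theorem \cite{Bei,AMMN}, and the proof uses Brun's filtration \cite{Brun}. Together with the descent theorem of Land and Tamme \cite{LT}, it reduces the problem to the smooth case, which we take from \cite{DZ}. Only generic fibres have to be resolved. We do not treat base fields of positive characteristic.

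\subsection*{Notation and conventions}
Throughout, $k$ is a field of characteristic zero, complete for a non-trivial non-archimedean absolute value, with valuation ring $\cO$. If the residue characteristic is $p>0$, we put $\pi=p$ and $\Lambda=\Z_{(p)}$. Otherwise $\pi$ is any pseudo-uniformizer and $\Lambda=\Q$. We fix an affinoid $k$-algebra $A$ of dimension $d$ and a surjection $P=k\langle x_1,\dots,x_N\rangle\to A$. The image of $P_0=\cO\langle x_1,\dots,x_N\rangle$ is denoted by $A_0$. We write $Y_k$ for the generic fibre of an $\cO$-scheme $Y$ and $Y/\pi^j$ for its derived reduction modulo $\pi^j$.

An $\cO$-module is called \emph{bounded} if a power of $\pi$ kills it. For a complex $M$ we write $M^\wedge$ for the derived $\pi$-adic completion and put $M/\pi^\infty=M\otimes^L_{\cO}k/\cO$.

Weak equivalences of pro-spectra are as in \cite[Sec.~2.2]{KSTI}. They are the maps inverted by the exact functor $\Pro(\Sp)\to\Pro(\Sp^+)$, and between uniformly bounded below towers they are detected on homotopy pro-groups. Geometric realizations of towers are formed level-wise. By the usual spectral sequence they preserve degree-wise weak equivalences of uniformly bounded below towers of simplicial spectra.

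We write $K$ for non-connective $K$-theory and $HH$ for derived Hochschild homology over $\Z$. Moreover $HC=HH_{hS^1}$, $HC^-=HH^{hS^1}$, $HP=HH^{tS^1}$, and $\Kinf$ is the fibre of the trace $K\to TC\to HC^-$.

\section{Recollections on affinoid algebras, and complements}

\subsection{Models and Nil-terms}

Let $\cS$ be the category of projective $A_0$-schemes of finite presentation. We use the following facts, which are classical if $k$ is discretely valued; see \cite[Ch.~0, Secs.~8.5, 9.2 and Ch.~I, Sec.~8.1]{FK} for the general case. Polynomial rings over $A_0$ and $P_0$ are coherent. An $\cO$-flat $A_0$-scheme of finite type is finitely presented. Finitely presented $A_0$-modules are $\pi$-adically complete, and their $\pi$-power torsion is bounded. Coherent sheaves on $Y\in\cS$ have finitely presented cohomology.

\begin{lemma}\label{lem:finite}
For $Y\in\cS$ the complexes
\[
R\Gamma(Y,\wedge^jL_{Y/P_0}),\quad R\Gamma(Y,\wedge^jL_{Y/\cO})^\wedge,\quad HH(Y/A_0),\quad HH(Y/\cO)^\wedge
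\]
are bounded below, and their homotopy groups are finitely presented $A_0$-modules.
\end{lemma}
\begin{proof}
By coherence, the derived exterior powers of $L_{Y/P_0}$ and $L_{Y/A_0}$ have coherent homology sheaves. This gives the first case. The second follows from the transitivity triangle, as $L_{P_0/\cO}^\wedge$ is free of rank $N$. For the other two use the HKR filtration, whose terms have connectivity tending to infinity.
\end{proof}

As in \cite[Sec.~2.1]{KSTII} put $\cO[\Delta^r_{\pi^j}]=\cO[t_0,\dots,t_r]/(\sum t_i-\pi^j)$. For fixed $r$, the tower of these rings is $\cO[t_1,\dots,t_r]$ with transition maps $t_i\mapsto\pi t_i$. For fixed $j$, they form the bar construction for the two maps $\cO[t]\to\cO$ sending $t$ to $0$ and to $\pi^j$. Hence $t_i\mapsto0$ induces equivalences
\begin{equation}\label{eq:bar}
|\cO[\Delta^\bullet_{\pi^j}]|\simeq\cO/\pi^j,\qquad |k[\Delta^\bullet_{\pi^j}]|\simeq0.
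\end{equation}

\begin{defn}\label{def:nil}
Let $E$ be a localizing invariant of $\cO$-linear $\infty$-categories with values in spectra, and write $E(Y\onpi)=\fib(E(Y)\to E(Y_k))$. We set
\begin{align*}
N_rE(Y)&=\prolim{j}\cofib\bigl(E(Y)\to E(Y[\Delta^r_{\pi^j}])\bigr),\\
E^{\cont}(Y_k)&=\prolim{j}\cofib\bigl(E(Y\onpi)\to E(Y/\pi^j)\bigr),\\
E^{\an}(Y_k)&=\prolim{j}\cofib\bigl(|E(Y[\Delta^\bullet_{\pi^j}]\onpi)|\to E(Y/\pi^j)\bigr).
\end{align*}
\end{defn}

Despite the notation, we regard all three as functors of $Y$. The same formulas make sense for any $\cO$-linear $\infty$-category in place of $Y$. There is a fibre sequence
\begin{equation}\label{eq:fibre}
|N_\bullet E(Y\onpi)|\to E^{\cont}(Y_k)\to E^{\an}(Y_k).
\end{equation}
For $E=K$ and $Y=\Spec(A_0)$ the second map is the comparison map $K^{\cont}(A)\to K^{\an}(A)$, up to weak equivalence. If $k$ is discretely valued, this is \cite[Thm.~2.4, Cor.~2.9]{KSTII}. For general $k$, analytic $K$-theory is still the $\mathbb{A}^1$-localization of continuous $K$-theory \cite[Sec.~4.3]{DYZ}, and the computation in the proof of \cite[Cor.~2.9]{KSTII} identifies this localization with our formula.

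Let $NK^{\cont}(A)$ be the cofibre of the split injection
\[
K^{\cont}(A)\to\prolim{t\mapsto\pi t}K^{\cont}(A\langle t\rangle).
\]
By \cite[Lem.~2.2]{DZ} there is a weak equivalence
\begin{equation}\label{eq:NKcont}
NK^{\cont}(A)\simeq\Sigma N_1K(A_0\onpi).
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $Y\in\cS$ be flat over $\cO$.
\begin{enumerate}
\item[(i)] The spectra $K(Y[t_1,\dots,t_r]\onpi)$ are bounded below, uniformly in $r$.
\item[(ii)] If $Y_k$ is regular, then $N_rK(Y\onpi)$ is weakly contractible for all $r$, and $K^{\cont}(Y_k)\to K^{\an}(Y_k)$ is a weak equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $X$ is a qcqs scheme of valuative dimension $e$, then $K_i(X[t_1,\dots,t_r])$ vanishes for $i<-e$ and all $r$. This is \cite[Thm.~B]{KSTW} in the noetherian case and \cite{KeST} in general. It applies to $Y$ and $Y_k$. Indeed, both fibres of a blow-up of an integral closed subscheme of $Y$ have dimension at most $\dim(Y_k)$, so the valuative dimension is finite.

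(ii) By \cite[Thm.~A]{DZ}, $NK^{\cont}(B)$ is weakly contractible for every smooth affinoid $k$-algebra $B$. If $\Spec(C)$ is open in $Y[t_1,\dots,t_s]$, then $B=C^\wedge[1/\pi]$ is a regular, hence smooth, affinoid algebra. Passing from $C$ to $C^\wedge$ does not change $K$-theory with support on $(\pi)$. So \eqref{eq:NKcont} and Zariski descent show that $N_1K(Y[t_1,\dots,t_s]\onpi)$ is weakly contractible.

Adjoining one variable at a time filters $N_rK(Y\onpi)$. The graded pieces have the same terms as the towers just considered, for $0\le s<r$. Their transition maps differ from the previous ones by composition with a commuting endomorphism, which rescales $t_1,\dots,t_s$. Thus they are weakly contractible too. The last assertion now follows from (i) and \eqref{eq:fibre}.
\end{proof}

\subsection{Hyperresolutions}

An \emph{abstract blow-up square} in $\cS$ consists of a closed immersion $Z\to Y$, a morphism $\tilde Y\to Y$ which is an isomorphism over $Y\setminus Z$, and their fibre product.

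\begin{defn}
Let $\cT$ be a stable $\infty$-category. A \emph{descent functor} is a functor $F\colon\cS^{\op}\to\cT$ which sends abstract blow-up squares to cartesian squares and vanishes on schemes with empty generic fibre.
\end{defn}

Every functor $F\colon\cS^{\op}\to\cT$ extends uniquely to the presheaves of spaces obtained from representable ones by finite colimits, in such a way that finite colimits go to finite limits. Let us call such a presheaf \emph{regular of dimension $\le e$} if it is built from $\cO$-flat schemes whose generic fibres are regular of dimension $\le e$. The next proposition adapts the hyperresolutions of \cite[Exp.~I]{GNPP} to models.

\begin{prop}\label{prop:resolution}
There is a map $Q\to\Spec(A_0)$ which is inverted by every descent functor, and such that $Q$ is regular of dimension $\le d$.
\end{prop}
\begin{proof}
Let $Y\colon I\to\cS$ be a diagram indexed by a finite poset, with $\dim(Y_{i,k})\le e$ for all $i$. By induction on $e$ we construct a map of diagrams $Q\to Y$ such that each $Q_i$ is regular of dimension $\le e$ and each $Q_i\to Y_i$ is inverted by all descent functors. If $e<0$, the empty presheaves will do.

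Let $Y_i'\subseteq Y_i$ be the schematic closure of $(Y_{i,k})_{\mathrm{red}}$. For large $a$, the map $V(\pi^a)\to Y_i$ is an isomorphism over $Y_i\setminus Y_i'$. So descent functors invert $Y_i'\to Y_i$, and we may assume $Y=Y'$.

Let $\mathcal W_i$ be the finite set of integral closed subschemes of $Y_{i,k}$ which are images of irreducible components of some $Y_{i',k}$ with $i'\le i$. For $W\in\mathcal W_i$ and $i\le j$, the image $W_j$ of $W$ lies in $\mathcal W_j$. Starting from the maximal elements of $I$, we choose integral schemes $\tilde W\in\cS$ over $Y_i$ such that $\tilde W_k$ is regular, $\tilde W_k\to W$ is birational, and all rational maps $\tilde W\dashrightarrow\tilde W_j$ are morphisms. To do so, take the closure $\Gamma$ of the common graph in $Y_i\times\prod_{j>i}\tilde W_j$. As $\Gamma_k$ is excellent of characteristic zero, it has a projective resolution \cite{Tem}. Let $\tilde W$ be the closure of this resolution in a projective space over $\Gamma$.

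The schemes $\tilde Y_i=\coprod_{W\in\mathcal W_i}\tilde W$ form a diagram over $Y$, since commutativity can be checked at generic points. The map $\tilde Y_{i,k}\to Y_{i,k}$ is an isomorphism away from a closed subset $T_i$ of dimension $<e$. Enlarge the $T_i$ so that they form a subdiagram. Let $J_i$ be the ideal of the reduced closure of $T_i$ in $Y_i$, and put $Z_i=V(\pi J_i)$ and $\tilde Z_i=\tilde Y_i\times_{Y_i}Z_i$. We obtain a diagram of abstract blow-up squares in which $Z_{i,k}$ and $\tilde Z_{i,k}$ have dimension $<e$. The induction hypothesis, applied to the $I\times[1]$-diagram $\tilde Z\to Z$, yields $Q_{\tilde Z}\to Q_Z$. The pushout $Q=\tilde Y\sqcup_{Q_{\tilde Z}}Q_Z$ has the required properties.
\end{proof}

We fix such a $Q$, and for any functor $F\colon\cS^{\op}\to\cT$ we put
\[
\cF(F)=\fib\bigl(F(\Spec(A_0))\to F(Q)\bigr).
\]
This construction commutes with exact functors in $\cT$, and $\cF(F)=0$ for descent functors. We abbreviate
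\[
\cH=\cF(HH),\qquad \cH_{\cO}=\cF(HH(-/\cO)),\qquad \cH_{A_0}=\cF(HH(-/A_0)).
\]

Consider the functor $Y\mapsto R\Gamma(Y,\wedge^jL_{Y/\cO})^\wedge[1/\pi]$. Its value on $\Spec(A_0)$ is the derived exterior power $\bL^j_A$ of the analytic cotangent complex \cite[Sec.~7.2]{GR}. In particular $H^0(\bL_A^j)$ is the module $\Omega^j_A$ of continuous $j$-forms over $k$. If $Y_k$ is regular, its value is the cohomology of the $j$-forms on the associated rigid space. Its value on $Q$ is therefore the \emph{Du Bois complex} $\underline\Omega^j_A$, formed with the hyperresolution $Q$. It vanishes for $j>d$. We put
\[
C^j_A=\fib(\bL^j_A\to\underline\Omega^j_A),\qquad M_i(A)=\bigoplus_{j\ge0}H^{j-i}(C^j_A).
\]
After inverting $\pi$, the Adams operations split the HKR filtration. Hence
\begin{equation}\label{eq:HKR}
M_i(A)\cong\pi_i(\cH_{\cO}^\wedge)[1/\pi],
\end{equation}
and this is a finite $A$-module by Lemma~\ref{lem:finite}.

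\section{Descent for Nil-terms}

A localizing invariant $E$ of $\cO$-linear $\infty$-categories, with values in a stable $\infty$-category, is \emph{truncating} if $E(R)\simeq E(\pi_0R)$ for every connective $\mathbb{E}_1$-algebra $R$ over $\cO$. By \cite[Thm.~E, App.~A]{LT}, a truncating invariant sends finitely presented abstract blow-up squares of qcqs $\cO$-schemes to cartesian squares.

\begin{thm}\label{thm:truncating}
The invariants $N_r\Kinf$, for $r\ge0$, and $K^{\an}$, with values in $\Pro(\Sp^+)$, are truncating.
\end{thm}

We start with a Poincar\'e lemma. For a complex of $\cO$-modules $M$ we write
\[
M\{t\}=\prolim{t\mapsto\pi t}\bigoplus_{m\ge1}Mt^m,
\]
so that the transition map is multiplication by $\pi^m$ on the $m$-th summand. If $M$ is an $\cO$-module, then $M\{t\}=0$ if and only if $M$ is bounded.

\begin{lemma}\label{lem:poincare}
Let $\cC$ be an $\cO$-linear $\infty$-category.
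\begin{enumerate}
\item[(i)] The norm map $\Sigma N_rHC(\cC)\to N_rHC^-(\cC)$ is an equivalence of pro-spectra.
\item[(ii)] There is a natural equivalence $N_1HC(\cC)\simeq HH(\cC)\{t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $HH(\cC[t_1,\dots,t_r])\simeq HH(\cC)\otimes HH(\Lambda[t])^{\otimes r}$, equivariantly for $S^1$. Moreover $HH(\Lambda[t])\simeq\Lambda\oplus\bigoplus_{m\ge1}H_m$, where $H_m$ is the mixed complex with basis $t^m$, $t^{m-1}dt$ and Connes operator $t^m\mapsto mt^{m-1}dt$. Note that $H_1=\Lambda[S^1]$ is induced. Define maps of mixed complexes
\begin{align*}
\alpha_m&\colon H_1\to H_m, & t&\mapsto t^m, & dt&\mapsto mt^{m-1}dt,\\
\beta_m&\colon H_m\to H_1, & t^m&\mapsto mt, & t^{m-1}dt&\mapsto dt.
\end{align*}
Both composites are multiplication by $m$.

Suppose that $\pi=p$. The transition map acts on $H_m$ by $p^m$, and $p^m/m$ lies in $\Lambda$. So $\bigoplus\beta_m$ is a pro-equivalence, with inverse $\bigoplus(p^m/m)\alpha_m$ up to a transition map. As $(M\otimes H_1)^{tS^1}=0$ and $(M\otimes H_1)_{hS^1}\simeq M$ for every $M$ with $S^1$-action, both assertions follow.

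Suppose that $\Lambda=\Q$. Then the $\beta_m$ are isomorphisms. This gives (i) and identifies the terms of the towers in (ii). The identification is the Connes operator followed by the projection to $HH(\cC)[t]\,dt$. The substitution $t\mapsto\pi t$ preserves the complementary summand $HH(\cC)[t]$, and modulo this summand it multiplies $t^{m-1}dt$ by $\pi^m$. Indeed, this holds for the differential forms of $\Q[\pi,t]$, and the general case follows by base change along $HH(\Q[\pi])$. So the transition maps agree.
\end{proof}

For $\pi=p$, the proof of (i) applies with any $\Lambda$-module with $S^1$-action in place of $HH(\cC)$.

Next we recall the structure of relative $K$-theory. Fix a connective $\mathbb{E}_1$-algebra $R$ over $\cO$. For a simplicial commutative $\cO$-algebra $S$ put
\[
\widetilde E(S)=\fib\bigl(E(R\otimes_{\cO}S)\to E(\pi_0R\otimes_{\cO}S)\bigr),
\]
with derived tensor products. Goodwillie's theorem \cite{Goo} says that the trace and the norm induce equivalences
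\begin{equation}\label{eq:goodwillie}
\widetilde K(S)_\Q\xrightarrow{\ \simeq\ }\widetilde{HC}{}^-(S_\Q)\xleftarrow{\ \simeq\ }\Sigma\widetilde{HC}(S_\Q).
\end{equation}
By \cite{DGM} we also have $\widetilde K(S)\simeq\widetilde{TC}(S)$. In particular, primes invertible in $\Lambda$ act invertibly on $\widetilde K(S)$.

Now let $\pi=p$, and filter $R\otimes S$ by the $\tau_{\ge i}R\otimes S$. This induces $S^1$-equivariant filtrations $F^iTHH(S)$ and $F^iHH(S)$ on $THH(R\otimes S)$ and $HH(R\otimes S)$. The terms $F^i$ are $i$-connective, and $F^1$ is the relative term. The cyclotomic Frobenius maps $F^iTHH(S)$ to $(F^{pi}THH(S))^{tC_p}$, see \cite{Brun} and \cite[Sec.~3, App.~A]{AMMN}. It therefore vanishes on $\gr^i$ for $i\ge1$. The formula $TC=\fib(\mathrm{can}-\varphi)$ of \cite{NS} now gives a filtration $F^iTC(S)$, $i\ge1$, of $\widetilde K(S)^\wedge$ such that $F^iTC(S)$ is $(i-1)$-connective and
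\begin{equation}\label{eq:brun}
\gr^iTC(S)\simeq\bigl(\Sigma(\gr^iTHH(S))_{hS^1}\bigr)^\wedge.
\end{equation}
Under this equivalence the map to homotopy fixed points is the norm.

\begin{proof}[Proof of Theorem~\ref{thm:truncating}]
We first show that $N_r\widetilde K\to N_r\widetilde{HC}{}^-$ is a weak equivalence, where $N_r$ is formed with $S=\cO[\Delta^r_{\pi^j}]$. It is enough to check this after tensoring with $\Q$ and with $\Q/\Z$. By Lemma~\ref{lem:poincare}(i), $N_rHC^-$ commutes with rationalization. So the rational case follows from \eqref{eq:goodwillie}. With $\Q/\Z$-coefficients both sides vanish if $\Lambda=\Q$. If $\pi=p$, the assertion follows from Claim~\ref{claim:padic} below.

For $K^{\an}$, observe that $S\mapsto\widetilde K(S)$ commutes with geometric realizations. Rationally this follows from \eqref{eq:goodwillie}. With $\Q/\Z$-coefficients it follows from \eqref{eq:brun} and the connectivity of the filtration. By \eqref{eq:bar} we get
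\[
|\widetilde K(\cO[\Delta^\bullet_{\pi^j}])|\simeq\widetilde K(\cO/\pi^j),\qquad|\widetilde K(k[\Delta^\bullet_{\pi^j}])|\simeq0.
\]
Hence every level of the tower $K^{\an}$ is truncating.
\end{proof}

\begin{claim}\label{claim:padic}
If $\pi=p$, then $N_r\widetilde K\to N_r\widetilde{HC}{}^-$ is a weak equivalence after level-wise $p$-completion.
\end{claim}
\begin{proof}
We omit the completions from the notation. The map is the case $i=1$ of
\[
N_rF^iTC\to N_r(F^iHH)^{hS^1}.
\]
As $F^iHH(\cO[t_1,\dots,t_r])\simeq F^iHH(\cO)\otimes HH(\Lambda[t])^{\otimes r}$, the remark after Lemma~\ref{lem:poincare} identifies the target with $\Sigma N_r(F^iHH)_{hS^1}$, and likewise for $\gr^i$. So both sides become arbitrarily connective as $i$ grows, and we may pass to graded pieces. By \eqref{eq:brun} we must show that
\[
N_r(\gr^iTHH)_{hS^1}\to N_r(\gr^iHH)_{hS^1}
\]
is a weak equivalence.

We have $\gr^iHH\simeq\gr^iTHH\otimes_{THH(\Lambda)}\Lambda$. So the Postnikov filtration of $THH(\Lambda)$ induces a filtration on the fibre of this map, with connectivity tending to infinity and with graded pieces
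\[
\Sigma^sN_r(\gr^iHH)_{hS^1}\otimes^L_\Lambda\pi_sTHH(\Lambda),\qquad s\ge1.
\]
The groups $\pi_sTHH(\Z_{(p)})$ are finite $p$-groups for $s\ge1$. The transition map is multiplication by $p^m$ on the part of degree $m\ge1$ in $t_1,\dots,t_r$. Hence each graded piece is zero as a pro-spectrum.
\end{proof}

\begin{cor}\label{cor:descent}
The functors $Y\mapsto N_r\Kinf(Y\onpi)$ and $Y\mapsto K^{\an}(Y_k)$ are descent functors with values in $\Pro(\Sp^+)$.
\end{cor}
\begin{proof}
If $E$ is truncating, so is $E(-\onpi)$. Thus both functors satisfy descent for abstract blow-ups by \cite{LT}. They vanish if $\pi^a=0$ on $Y$, because the tower of simplicial rings $(\cO/\pi^a)[\Delta^\bullet_{\pi^j}]$, and hence also the tower of its realizations, is pro-isomorphic to the constant tower $\cO/\pi^a$.
\end{proof}

\section{Comparison and applications}

\subsection{Continuous and analytic \textit{K}-theory}

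\begin{thm}\label{thm:comparison}
Let $A$ be any affinoid $k$-algebra.
\begin{enumerate}
\item[(i)] There is a weak equivalence $K^{\an}(A)\simeq K^{\cont}(Q)$ under $K^{\cont}(A)$.
\item[(ii)] There is a weak fibre sequence of pro-spectra
\[
\Sigma\fib\bigl(HC^{\cont}(A)\to HC^{\cont}(Q)\bigr)\to K^{\cont}(A)\to K^{\an}(A).
\]
\item[(iii)] There is a weak equivalence $NK^{\cont}(A)\simeq\Sigma(\cH/\pi^\infty)\{t\}$.
\end{enumerate}
\end{thm}
\begin{proof}
The maps $K^{\an}(A)\to K^{\an}(Q)\leftarrow K^{\cont}(Q)$ are weak equivalences by Corollary~\ref{cor:descent} and Lemma~\ref{lem:smooth}(ii). This proves (i).

Write $E_\pi$ for $E(-\onpi)$, and consider the following maps of towers of simplicial spectra:
\begin{equation}\label{eq:zigzag}
N_\bullet K_\pi(A_0)\leftarrow\cF(N_\bullet K_\pi)\to\cF(N_\bullet HC^-_\pi)\leftarrow\Sigma\cF(N_\bullet HC_\pi).
\end{equation}
In each simplicial degree they are weak equivalences. For the first map this is Lemma~\ref{lem:smooth}(ii), for the second Corollary~\ref{cor:descent}, and for the third Lemma~\ref{lem:poincare}(i).

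In simplicial degree one, Lemma~\ref{lem:poincare}(ii) and the equivalence $\Sigma HH_\pi\simeq HH/\pi^\infty$ identify the right-hand term with $(\cH/\pi^\infty)\{t\}$. In view of \eqref{eq:NKcont} this proves (iii).

By Lemma~\ref{lem:smooth}(i), there is an integer $c$ such that all spectra in the first, second, and fourth terms of \eqref{eq:zigzag} are $c$-connective. Replace the third term by its level-wise $c$-connective cover. The maps still induce isomorphisms on homotopy pro-groups, so we may pass to realizations and obtain
\[
|N_\bullet K_\pi(A_0)|\simeq\Sigma\cF(|N_\bullet HC_\pi|).
\]
By \eqref{eq:fibre} the left side is the fibre of $K^{\cont}(A)\to K^{\an}(A)$. The functor $S\mapsto HC(Y\otimes_\cO S)$ commutes with geometric realizations, so $HC^{\an}=0$ by \eqref{eq:bar}. Hence \eqref{eq:fibre} gives $|N_\bullet HC_\pi|\simeq HC^{\cont}$, and (ii) follows.
\end{proof}

\subsection{\textit{K}-regularity}

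A ring $B$ is \emph{$K_n$-regular} if $K_n(B)\to K_n(B[t_1,\dots,t_r])$ is an isomorphism for all $r$.

\begin{thm}\label{thm:gaga}
For an affinoid $k$-algebra $A$ and an integer $n$, the following are equivalent.
\begin{enumerate}
\item[(i)] The map $K^{\cont}_i(A)\to\prolim{t\mapsto\pi t}K_i^{\cont}(A\langle t\rangle)$ is an isomorphism for all $i\le n$.
\item[(ii)] The map $K_i^{\cont}(A)\to K_i^{\an}(A)$ is an isomorphism for all $i\le n$ and an epimorphism for $i=n+1$.
\item[(iii)] The ring $A$ is $K_n$-regular.
\item[(iv)] $M_i(A)=0$ for $i<n$. That is, $H^s(C_A^j)=0$ whenever $s>j-n$.
\end{enumerate}
\end{thm}

The homotopy groups of $\cH$ need not be finitely generated, since they involve discontinuous differentials. We control them by changing the base of Hochschild homology to $A_0$ itself. Say that a bounded below complex of $\cO$-modules is \emph{bounded below $n$} if its homotopy groups in degrees $<n$ are bounded, that is, killed by a power of $\pi$. We denote this property by $(\mathrm B_n)$. For a complex of $k$-vector spaces it means $n$-connective.

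\begin{lemma}\label{lem:nakayama}
\begin{enumerate}
\item[(i)] Let $S$ be a connective $\mathbb{E}_\infty$-algebra over $\cO$, and let $M$ be a bounded below $S$-module. Then $M$ satisfies $(\mathrm B_n)$ if and only if $M\otimes_S\pi_0S$ does.
\item[(ii)] Let $M$ be a bounded below complex of $A_0$-modules with finitely presented homotopy groups. Then $M/\pi^\infty$ satisfies $(\mathrm B_n)$ if and only if $M[1/\pi]$ is $n$-connective.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $M$ satisfies $(\mathrm B_n)$. Then $\tau_{<n}M$ is killed by a power of $\pi$, and so is $\tau_{<n}M\otimes_S\pi_0S$. The complex $\tau_{\ge n}M\otimes_S\pi_0S$ is $n$-connective with $n$-th homotopy group $\pi_nM$. Thus $M\otimes_S\pi_0S$ satisfies $(\mathrm B_n)$, and it satisfies $(\mathrm B_{n+1})$ if and only if $M$ does. We conclude by induction, starting from $n\ll0$.

(ii) Consider the exact sequence
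\begin{equation}\label{eq:uct}
0\to\pi_i(M)\otimes_\cO k/\cO\to\pi_i(M/\pi^\infty)\to\pi_{i-1}(M)[\pi^\infty]\to0.
\end{equation}
The right term is bounded and the left term is divisible. So the middle term is bounded if and only if the left one vanishes, that is, if and only if $\pi_i(M)$ modulo torsion is $\pi$-divisible. By Nakayama's lemma this means $\pi_i(M)[1/\pi]=0$.
\end{proof}

The next lemma is a variant of the criterion for $K$-regularity in \cite{CHW,CHWW}.

\begin{lemma}\label{lem:algebraic}
Let $A\to B$ be a regular homomorphism of noetherian rings. Then $B$ is $K_n$-regular if and only if $\cH_{A_0}\otimes_{A_0}B$ is $n$-connective.
\end{lemma}
\begin{proof}
Write $Y_B=Y\otimes_{A_0}B$ and $\mathcal G=\cF(Y\mapsto HH(Y_B))$. On $\Q$-algebras $\Kinf$ is truncating by \eqref{eq:goodwillie}, as relative $K$-theory is then rational. So $Y\mapsto\Kinf(Y_B[t_1,\dots,t_r])$ is a descent functor. If $Y_k$ is regular, so is $Y_B$, and its $K$-theory is homotopy invariant. As in \eqref{eq:zigzag} we get
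\[
\cofib\bigl(K(B)\to K(B[t_1,\dots,t_r])\bigr)\simeq(\mathcal G\otimes\overline H_r)^{hS^1},
\]
where $\overline H_r$ is the part of positive polynomial degree in $HH(\Q[t])^{\otimes r}$. By the proof of Lemma~\ref{lem:poincare}, $\overline H_r$ is induced from a graded vector space $V_r$ which is non-zero exactly in degrees $0,\dots,r-1$. So the right side is $\Sigma\mathcal G\otimes V_r$. It follows that $B$ is $K_n$-regular if and only if $\mathcal G$ is $n$-connective. As $B$ is flat over $A_0$, we have $\mathcal G\otimes_{HH(B)}B\simeq\cH_{A_0}\otimes_{A_0}B$. Now apply Lemma~\ref{lem:nakayama}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaga}]
There are equivalences
\[
\cH\otimes_{HH(A_0)}A_0\simeq\cH_{A_0}\simeq\cH_\cO\otimes_{HH(A_0/\cO)}A_0.
\]
By Lemma~\ref{lem:nakayama}(i), if one of the complexes
\[
\cH/\pi^\infty,\qquad\cH_{A_0}/\pi^\infty,\qquad\cH_\cO/\pi^\infty\simeq\cH_\cO^\wedge/\pi^\infty
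\]
satisfies $(\mathrm B_n)$, then all three do. We show that each of (i)--(iv) is equivalent to this condition.

For (i) this follows from Theorem~\ref{thm:comparison}(iii). The complexes $\cH_{A_0}$ and $\cH_\cO^\wedge$ have finitely presented homotopy groups by Lemma~\ref{lem:finite}, so Lemma~\ref{lem:nakayama}(ii) applies to them. Together with Lemma~\ref{lem:algebraic} for $B=A$ this settles (iii), and together with \eqref{eq:HKR} it settles (iv).

By Theorem~\ref{thm:comparison}(ii), condition (ii) says that $\pi_i\cF(HC^{\cont})=0$ for $i<n$. Connes' fibre sequence
\[
\cF(HH^{\cont})\to\cF(HC^{\cont})\to\Sigma^2\cF(HC^{\cont})
\]
consists of uniformly bounded below towers. So (ii) is equivalent to the vanishing of $\pi_i\cF(HH^{\cont})$ for $i<n$. For $Y\in\cS$ the map
\[
\prolim{j}HH(Y)\otimes^L_\cO\cO/\pi^j\to\prolim{j}HH(Y/\pi^j)
\]
is a weak equivalence. Indeed, it is a base change of the corresponding map for the ring $\Z[x]$ and the ideal $(x)$, which is a weak equivalence by \cite[Sec.~3]{DM}. It follows that
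\[
\cF(HH^{\cont})\simeq\prolim{j}\cH\otimes^L_\cO k/\pi^j\cO.
\]
This is the tower with terms $\cH/\pi^\infty$ and transition maps $\pi$. Its homotopy pro-groups vanish in degrees $<n$ exactly if $\cH/\pi^\infty$ satisfies $(\mathrm B_n)$.
\end{proof}

\subsection{A criterion for regularity}

\begin{thm}\label{thm:vorst}
For an affinoid $k$-algebra $A$ of dimension $d$, the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is regular.
\item[(ii)] The map $K^{\cont}(A)\to K^{\an}(A)$ is a weak equivalence.
\item[(iii)] The map $K^{\cont}_i(A)\to\prolim{t\mapsto\pi t}K_i^{\cont}(A\langle t\rangle)$ is an isomorphism for all $i\le d+1$.
\end{enumerate}
\end{thm}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is the theorem of \cite{DZ}, see Lemma~\ref{lem:smooth}(ii), and (ii)$\Rightarrow$(iii) follows from Theorem~\ref{thm:gaga}.

Assume (iii), so that $A$ is $K_{d+1}$-regular by Theorem~\ref{thm:gaga}. Let $\mathfrak m$ be a maximal ideal, of height $e\le d$. Choose an affinoid subdomain of dimension $e$ containing $\mathfrak m$, with ring of functions $B$. The homomorphism $A\to B$ is regular, since $A$ is excellent and the completed local rings at maximal ideals agree. By Lemma~\ref{lem:algebraic}, $B$ is $K_{e+1}$-regular. Claim~\ref{claim:forms} below, applied to $B$, gives $\Omega_B^{e+1}=0$. As $k$ has characteristic zero, the fibre of $\Omega^1_B$ at $\mathfrak m$ is $\mathfrak m/\mathfrak m^2$. So this space has dimension at most $e$, and $A_{\mathfrak m}$ is regular.
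\end{proof}

\begin{claim}\label{claim:forms}
If $A$ has dimension $d$ and is $K_{d+1}$-regular, then $\Omega^{d+1}_A=0$.
\end{claim}
\begin{proof}
As in \cite[Sec.~3]{CHW}, we show that every $d$-form is closed. Let $L\Omega$ be the derived de Rham complex, with Hodge filtration $F^\bullet$. For $Y\in\cS$ put
\[
D_s(Y)=R\Gamma(Y,L\Omega_{Y/\cO}/F^s)^\wedge[1/\pi],\qquad D(Y)=\lim_sD_s(Y).
\]
By Lemma~\ref{lem:finite}, the complexes $R\Gamma(Y,L\Omega_{Y/P_0}/F^s)$ are already complete. So the Gauss--Manin filtration for $Y\to\Spec(P_0)$ induces a finite filtration of $D(Y)$ with graded pieces
\[
\bigl(\lim_sR\Gamma(Y_k,L\Omega_{Y_k/P}/F^s)\bigr)\otimes_P\Omega^a_P[-a],\qquad0\le a\le N.
\]
These are descent functors. Indeed, Hodge-completed derived de Rham cohomology over the $\Q$-algebra $P$ is a direct factor of $HP(-/P)$, which is truncating; see \cite{LT} and \cite[Sec.~4]{EM}. Hence $\cF(D)=0$.

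Let $G=\fib(D\to D_{d+1})$. Then $G(Q)=0$, because $Q$ is regular of dimension $\le d$. Therefore
\[
H^{d+1}(G(A_0))\cong H^{d+1}(\cF(G))\cong H^d(\cF(D_{d+1})).
\]
The complex $\cF(D_{d+1})$ has a finite filtration with graded pieces $C^j_A[-j]$ for $0\le j\le d$. For these $j$ we have $d-j>j-(d+1)$, so $H^{d-j}(C_A^j)=0$ by Theorem~\ref{thm:gaga}. Thus $H^{d+1}(G(A_0))=0$. The de Rham differential $\Omega_A^d\to\Omega_A^{d+1}$ factors through this group and is therefore zero. Since exact forms generate $\Omega^{d+1}_A$ as an $A$-module, the claim follows.
\end{proof}

\subsection{Nil-groups over \textit{p}-adic fields}

\begin{cor}\label{cor:entire}
Assume that $k$ is discretely valued with perfect residue field of characteristic $p$. Let $n\in\Z$, put $M=M_{n-1}(A)$, and let $M^\circ\subseteq M$ be a finite $A_0$-submodule generating $M$. Then
\[
\pi_nNK^{\cont}(A)\cong(M/M^\circ)\{t\}.
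\]
The limit of this pro-group is the space of entire functions $\sum_{m\ge1}a_mt^m$ with coefficients $a_m\in M$.
\end{cor}
\begin{proof}
The ring $\cO$ is finite and generically \'etale over the Witt vectors of its residue field. So $HH(\cO)^\wedge$ has $\pi_0=\cO$ and bounded homotopy groups in positive degrees. As $\cH_\cO\simeq\cH\otimes_{HH(\cO)}\cO$, the map $\cH/\pi^\infty\to\cH_\cO/\pi^\infty$ has bounded kernel and cokernel on each homotopy group. By \eqref{eq:uct} and \eqref{eq:HKR}, $\pi_{n-1}(\cH_\cO/\pi^\infty)$ agrees with $M/M^\circ$ up to bounded modules. The exact functor $T\mapsto T\{t\}$ kills bounded modules, so the first assertion follows from Theorem~\ref{thm:comparison}(iii).

The terms of the tower $(M/M^\circ)\{t\}$ are $tM\langle t\rangle/tM^\circ\langle t\rangle$. The module $tM^\circ\langle t\rangle$ is $p$-adically complete and its transition map is divisible by $p$, so its tower has vanishing $\lim$ and $\lim^1$. The limit in question is therefore $\lim_{t\mapsto pt}tM\langle t\rangle$.
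\end{proof}

\begin{ex}
Let $A$ be reduced of dimension one, with normalization $\tilde A$ and seminormalization $A^{\mathrm{sn}}$. We can build $Q$ from $\tilde A$ and finitely many points. Then $\underline\Omega^0_A=A^{\mathrm{sn}}$ and $\underline\Omega^1_A=\Omega^1_{\tilde A}$. Hence $M_i(A)=0$ for $i<-1$,
\[
M_{-1}(A)=A^{\mathrm{sn}}/A,\qquad M_0(A)=\coker(\Omega^1_A\to\Omega^1_{\tilde A}),
\]
and $M_1(A)$ contains the torsion submodule of $\Omega^1_A$. For the node $A=k\langle x,y\rangle/(xy)$ we get $M_i(A)=0$ for $i\le0$, while $x\,dy$ is a non-zero element of $M_1(A)$. Its continuous $K$-theory is thus pro-homotopy invariant in degrees $\le1$, but not in degree $2$. In particular, $d+1$ cannot be replaced by $d$ in Theorem~\ref{thm:vorst}.
\end{ex}

\end{document}
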